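\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewenvironment{proof}{{\bfseries Proof.}}{\qed}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\dta{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\sg{\sigma}
\def\G{\mathcal{G}}
\def\bb{\mathcal{B}}
\def\ee{\mathcal{E}}
\def\oo{\mathcal{O}}
\def\F{\mathbb{F}}
\def\gr{\operatorname{gr}}
\def\inn{\operatorname{in}}
\def\nrd{\operatorname{Nrd}}
\def\br{\operatorname{Br}}
\def\tr{\operatorname{Tr}}
\def\tp{^{\operatorname{top}}}
\def\e{\medskip}
\def\defn{\noindent{\bf Definition. }}

\title[Stability for division algebras]{A stability theorem for division algebras and polynomial norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

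\begin{document}

\begin{abstract}
We extend the generalized stability theorem from field extensions to division algebras, and to a larger class of norms defined by anisotropic forms, in any characteristic and any rank. In characteristic $p$ and finite degree of imperfection, we characterize the base fields to which the theorem applies by the vanishing of one cohomology group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a henselian valued field. The valuation extends uniquely to every finite-dimensional division $K$-algebra $D$, and
\begin{equation}\label{fund}
[D:K]\ \ge\ (vD:vK)\,[Dv:Kv].
\end{equation}
One calls $D$ {\bf defectless} if equality holds. The field $K$ is defectless if all commutative $D$ are.

Nart and Novacoski \cite{NN} parametrize the extensions of $v$ to $K(x)$: the valuation-transcendental ones by diskoids, and the valuation-algebraic ones by nests with empty intersection. Much of the interest of this dichotomy comes from the defect. Recall that a finitely generated extension $F/K$ is {\bf without transcendence defect} if
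\[
\operatorname{trdeg}(F/K)=\operatorname{trdeg}(Fv/Kv)+\dim_{\mathbb Q}\,(vF/vK)\otimes\mathbb Q .
\]
For $F=K(x)$, this means that the valuation comes from a diskoid. By Kuhlmann's generalized stability theorem \cite{Stab}, such an $F$ is defectless if $K$ is. This result goes back to Grauert and Remmert \cite{GR} (see also \cite{Tem}). It is a basic tool in non-archimedean geometry, local uniformization and the model theory of valued fields.

Its proof reduces to extensions of degree $p$, and gives no information on noncommutative $D$. These may have defect too \cite{Mor}, and the graded methods of Tignol and Wadsworth \cite{TW} require that they do not.

Our purpose is to prove a stability theorem which covers division algebras. Equality in (\ref{fund}) means that the norm $v$ on $D$ has an orthogonal basis, and this norm is computed by an anisotropic form. We call norms of this kind {\bf polynomial}, and we say that $K$ is {\bf strongly defectless} if all of them have orthogonal bases. Our main theorem (Theorem \ref{main}) reads as follows.\e

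\noindent\emph{If $K$ is strongly defectless and $F/K$ is without transcendence defect, then the henselization $F^h$ is strongly defectless.}\e

There is no assumption on the characteristic or the rank. Maximal fields and tame fields, in particular algebraically closed fields, are strongly defectless. Hence, over any such base, \emph{every finite-dimensional division algebra over $F^h$ is defectless}. We have not found this statement in the literature, even for the Gauss valuation on $\mathbb C_p(x,y)$.

Suppose that $K$ has characteristic $p$ and $[K:K^p]=p^m<\infty$, and let $K^t$ be its maximal tame extension. We show that $K$ is strongly defectless if and only if $K^{1/p}/K$ is defectless and Kato's group $H_p^{m+1}(K^t)$ vanishes (Theorem \ref{criterion}). For $m=1$, this is equivalent to equality in (\ref{fund}) for all $D$. It follows that a defectless field constructed in \cite{Elem} carries a division algebra with defect. Thus, it is not enough to assume that the base field is defectless.

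Let us indicate what we borrow. A norm without an orthogonal basis is encoded by a nest of balls with empty intersection, and we show that such a nest is governed by additive polynomials. In one variable, this idea is due to Kaplansky \cite{Kap}. In several variables, it rests on the theory of the ridge of Hironaka and Giraud \cite{Hir,Gir}. The passage to $K(x)$ uses minimal bases in the sense of Forney \cite{For}. Kuhlmann's theorem is used, not reproved.

We do not reach local uniformization, whose difficulty lies in the valuation-algebraic extensions. In characteristic $p$, stability fails for these (Corollary \ref{tree}).

Section \ref{secBackground} introduces polynomial norms. Section \ref{secNests} translates them into nests and finds additive equations for these nests. The main theorem is proved in Section \ref{secMain}, and the cohomological criterion in Section \ref{secKato}. Section \ref{secDiv} contains the consequences for division algebras.

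\section{Background on norms}\label{secBackground}

\subsection{Split norms}\label{subsecSplit}
Let $(K,v)$ be a valued field, not necessarily henselian, and let $w$ be a coarsening of $v$. We allow $w=v$ and $w$ trivial. Denote by $\G_K$ the graded field of $(K,w)$, and by $p$ the characteristic exponent of $Kw$.

A valued field is defectless if and only if its henselization is. If $(K,v)$ is defectless, then so are $(K,w)$ and the field $Kw$ with the valuation induced by $v$. In positive characteristic, the same holds for {\bf inseparably defectless} fields, for which only purely inseparable extensions are considered \cite[Section 2]{Stab}.

An orthogonal basis of a finite extension remains linearly independent over any immediate extension. Hence, immediate extensions of an inseparably defectless field are separable. We deduce that the following condition holds if $K$ is defectless, or inseparably defectless of positive characteristic.
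\begin{enumerate}
\item[(S)] For every coarsening $w'$ of $w$, the completion of $Kw'$ for the valuation induced by $w$ is separable over $Kw'$.
\end{enumerate}

Let $\La\supseteq wK$ be any divisible ordered abelian group. A {\bf norm} on a finite-dimensional $K$-vector space $V$ is a mapping $\al\colon V\to\La\cup\{\infty\}$, finite on nonzero vectors, such that
\[
\al(ax)=w(a)+\al(x),\qquad \al(x+y)\ge\min\{\al(x),\al(y)\}.
\]
Let $\gr V$ be the associated graded $\G_K$-vector space, and $\inn(x)\in\gr V$ the initial form of $x$. A basis $(e_i)$ is {\bf orthogonal} if $\al(\sum a_ie_i)=\min\{\al(a_ie_i)\}$ for all $a_i\in K$. The norm is {\bf split} if it has such a basis; equivalently, if $\dim\gr V=\dim V$ \cite[Chapter 3]{TW}.

If $\al$ is split, every subspace $W$ has an orthogonal basis which extends to one of $V$. In particular, the set $\al(\theta-W)$ has a maximum for all $\theta\in V$. If $\al$ is not split, a homogeneous basis of $\gr V$ lifts to an orthogonal basis of a proper subspace $W$, and $\al(\theta-W)$ has no maximum for $\theta\notin W$.

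\subsection{Polynomial norms}\label{subsecPoly}\mbox{}\e

\defn A norm $\al$ is {\bf polynomial} if there are forms $f_1,\dots,f_s$ on $V$, of the same degree $n\ge1$, and elements $\sg_1,\dots,\sg_s\in\La$, such that:
\begin{enumerate}
\item[(P1)] $n\al(x)=\min_j\{w(f_j(x))-\sg_j\}$ for all $x\in V$.
\item[(P2)] For all nonzero $x_1,\dots,x_k\in V$, the coefficient of $T^I$ in $f_j(\sum T_ix_i)$ has value at least $\sg_j+\sum I_i\al(x_i)$.
\end{enumerate}
A henselian field $(K,v)$ is {\bf strongly defectless} if, for every coarsening $w$ of $v$, all polynomial norms over $(K,w)$ are split.\e

Here are the main examples. In all of them $K$ is henselian, $w=v$, $s=1$ and $\sg_1=0$.

(a) The valuation of a finite extension $E/K$, with $f=N_{E/K}$. Condition (P2) follows by writing the norm as a product of conjugates.

(b) The valuation of a central division algebra $D$ of degree $n$, with $f=\nrd$. Any valuation on a central division algebra of degree $n$ satisfies $v(\nrd(d))=nv(d)$ \cite[Chapter 1]{TW}. This gives (P1). For (P2), apply the same formula to $\sum T_ix_i$ in the division algebra $D\otimes K(T)$, with the monomial valuation given by $v(T_i)=-v(x_i)$.

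(c) The norm $\frac12\,v\circ f$ of an anisotropic quadratic form $f$. By Hensel's lemma, the polar form $b$ satisfies $2v(b(x,y))\ge v(f(x))+v(f(y))$. This gives (P2) and the ultrametric inequality.

By (a), strongly defectless fields are defectless.

\section{Nests of singular balls}\label{secNests}

\subsection{Defect nests}\label{subsecDefNests}
We equip $K^r$ and $K^s$ with split norms
\[
\al(u)=\min_i\{w(u_i)+\rho_i\},\qquad \be(y)=\min_j\{w(y_j)-\sg_j\}.
\]
The same formulas define norms over any valued extension of $K$.

A {\bf system} of degree $n$ is a tuple $g=(g_1,\dots,g_s)$ of polynomials in $K[X]=K[X_1,\dots,X_r]$ of degree at most $n$. Let $g\tp$ be its part of degree $n$. We say that $g$ is {\bf anisotropic} if
\[
\be(g\tp(u))=n\al(u)\quad\mbox{ for all }u\in K^r.
\]

For $c\in K^r$ and $\ga\in\La$, let $B=B(c,\ga)=\{z\mid\al(z-c)\ge\ga\}$. As for the pointed balls of \cite{NN}, the radius is part of the data. The ball determines a monomial valuation, independent of the choice of the center:
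\[
\om_B\left(\sum\nolimits_I b_I(X-c)^I\right)=\min_I\left\{w(b_I)+\sum\nolimits_i I_i(\ga-\rho_i)\right\}.
\]
We have $\om_B(h)\le w(h(z))$ for all $z\in B$.

The ball $B$ is {\bf singular} for an anisotropic system $g$ if $\om_B(g_j)\ge\sg_j+n\ga$ for all $j$. In this case, $B(c,\ga')$ is singular for all $\ga'\le\ga$. Moreover, the terms of degree $n$ dominate outside $B$:
\begin{equation}\label{dominate}
\al(z-c)<\ga\ \Longrightarrow\ \inn(g(z))=\inn(g\tp(z-c)),\quad \be(g(z))=n\al(z-c).
\end{equation}

\defn A {\bf defect nest} over $(K,w)$ is a totally ordered family of balls $B_\nu=B(c_\nu,\ga_\nu)$, decreasing and with increasing radii, which has empty intersection and whose members are all singular for one anisotropic system.\e

Given a defect nest and $z\in K^r$, the value $\al(z-c_\nu)$ is ultimately constant. Denote this constant by $\ga(z)$. The function $\ga$ has no maximum, and the balls $B(z,\ga(z))$ form a defect nest which is mutually cofinal with the given one.

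\begin{lemma}\label{dictionary}
There is a non-split polynomial norm over $(K,w)$ if and only if there is a defect nest over $(K,w)$.
\end{lemma}

\begin{proof}
Let $\al$ be polynomial and not split. Take $W\simeq K^r$, with orthogonal basis $(e_i)$, and $\theta\notin W$ as in Section \ref{subsecSplit}. By (P1), the system $g(X)=f(X-\theta)$ is anisotropic. By (P2), applied to $c-\theta,e_1,\dots,e_r$, the balls $B(c,\al(c-\theta))$ are singular. They form a nest, whose intersection is empty because the radii have no maximum.

Conversely, given a defect nest, consider on $K^r\oplus K$ the split norms
\[
\al_\nu(u,t)=\min\{\al(u-tc_\nu),\,w(t)+\ga_\nu\}.
\]
On each vector they are ultimately constant. Their limit is a norm $\tilde\al$ with $\tilde\al(u,0)=\al(u)$ and $\tilde\al(z,1)=\ga(z)$. It is not split, since $\ga$ has no maximum.

Take $f_j(u,t)=t^ng_j(u/t)$. As $B_\nu$ is singular, (P2) holds for each $\al_\nu$, hence for $\tilde\al$. Finally, (P1) follows from the anisotropy of $g$ and (\ref{dominate}).
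\end{proof}

\begin{lemma}\label{finite}
Maximal fields are strongly defectless. Finite extensions of strongly defectless fields are strongly defectless.
\end{lemma}

\begin{proof}
A ball is a product of cosets of $\oo_v$-submodules of $K$. If $K$ is maximal, every nest of such cosets has a common point.

If $K$ is strongly defectless, a finite extension $E$ has an orthogonal $K$-basis for $v$, which is also orthogonal for every coarsening. By writing variables and equations in this basis, a defect nest over $E$ becomes a defect nest over $K$.
\end{proof}

\subsection{Additive polynomials}\label{subsecRidge}
A {\bf $p$-polynomial} is a linear combination of monomials $X_i^{p^e}$. Let $\G$ be a graded field of characteristic exponent $p$, possibly trivially graded. We grade $\G[u]=\G[u_1,\dots,u_r]$ by assigning a grade to each $u_i$. The word ``homogeneous" will refer to this grading, while ``degree" and ``leading form" refer to the total degree in $u$. Let $\partial^J$ be the Hasse derivatives.

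The next lemma is a variant of a result of Hironaka and Giraud \cite{Hir,Gir}.

\begin{lemma}\label{ridge}
Let $\bb\subseteq\G[u]$ be a graded subalgebra, stable under all $\partial^J$. There are finitely many homogeneous $p$-polynomials in $\bb$, of a common degree $q$, with the following property. At every common zero of their leading forms, the leading form of each non-constant homogeneous element of $\bb$ vanishes.
\end{lemma}

\begin{proof}
Order the monomials by degree, and then lexicographically. Let $\ee$ be the monoid of leading exponents of nonzero homogeneous elements of $\bb$. If $I\in\ee$ and $\binom IJ\ne0$ in $\G$, we see that $J\in\ee$ by applying $\partial^{I-J}$. By Lucas' theorem,
\[
\ee=\{I\mid q_i\mbox{ divides }I_i\mbox{ for all }i\},
\]
where each $q_i$ is a power of $p$, or else $q_i=\infty$ and the condition means $I_i=0$. Let us call $I$ \emph{small} if $I_i<q_i$ for all $i$. A homogeneous element of $\bb$ having only small exponents is constant.

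For each finite $q_i$, take a homogeneous $A_i\in\bb$ with leading term $u_i^{q_i}$. After subtracting elements of $\bb$, we may assume that no other exponent of $A_i$ lies in $\ee$. Write each of these other exponents as $I'+I''$, with $I'\in\ee$ and $I''\ne0$ small.

Suppose that some $I'$ is nonzero, and take one of maximal degree. By Lucas' theorem, $\partial^{I'}A_i$ is non-constant and has only small exponents. This is impossible. Thus, all exponents of $A_i-u_i^{q_i}$ are small.

Hence, for $J\ne0$, the polynomial $\partial^JA_i$ has only small exponents, so that it is constant. By Taylor's formula $A_i$ is additive; that is, a $p$-polynomial.

By successive subtraction of leading terms, the leading form of any homogeneous element of $\bb$ is a linear combination of products of the leading forms of the $A_i$. To get a common degree, replace the $A_i$ with suitable $p$-power powers.
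\end{proof}

\begin{lemma}\label{rational}
Let $k'/k$ be a separable field extension. Let $g$ be a system over $k$ such that $g\tp$ has no nontrivial zero in $k^r$. If $\xi\in(k')^r$ satisfies $g(X)=g\tp(X-\xi)$, then $\xi\in k^r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ridge} to the $k$-algebra $\bb$ generated by all $\partial^Jg_j\tp$. Since $\bb$ is spanned by forms, it contains the leading forms of the resulting $p$-polynomials. Write the tuple of these forms as $\Phi(X)=\sum X_i^qe_i$, where the $e_i$ are vectors over $k$. Then $\Phi$ has no nontrivial zero in $k^r$; that is, the $e_i$ are linearly independent over $k^q$.

By hypothesis, $h(X-\xi)\in k[X]$ for all $h\in\bb$. Hence, $\sum\xi_i^qe_i$ has coordinates in $k$. Since $k$ and $(k')^q$ are linearly disjoint over $k^q$, we get $\xi_i^q\in k^q$ for all $i$.
\end{proof}\e

We shall apply this lemma to the {\bf residual system} of $g$ at a singular ball $B(z,\ga)$, which is defined as follows. Call an index $i$ \emph{relevant} if $\ga-\rho_i=w(t_i)$ for some $t_i\in K$. Substitute $X_i=z_i+t_iY_i$ for the relevant indices, and $X_i=z_i$ for the others. Keep those $g_j$ with $\sg_j+n\ga\in wK$, divide each by an element of this value, and reduce to $Kw$.

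The result is a system $\bar g$ over $Kw$. Since $g$ is anisotropic, $\bar g\tp$ has no nontrivial zero over $Kw$. Note that every $c\in B(z,\ga)$ satisfies $w(c_i-z_i)+\rho_i>\ga$ at the irrelevant indices.

\subsection{Narrow nests}\label{subsecNarrow}
A defect nest is {\bf narrow} if all $\ga_\nu$ are negative and, for each $\ep>0$ in $\La$, we have ultimately $\ga_\nu>-\ep$.

\begin{proposition}\label{narrow}
Suppose that $(K,w)$ satisfies {\rm(S)} and has a defect nest. Then there is a narrow defect nest over $(K,w')$, for some coarsening $w'$ of $w$.
\end{proposition}

\begin{proof}
Let $S$ be the initial segment of $\La$ generated by the radii, and consider the convex subgroup $H=\{h\in\La\mid h+S=S\}$. By reducing all values modulo $H$, we obtain a coarsening $w'$. For $w'$, the system $g$ is still anisotropic and the balls are still singular.\e

\noindent{\bf Claim. }The image of $S$ in $\La/H$ has no maximum.\e

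Suppose that $\ga=\ga(z)$ maps to a maximum. Then the differences $\ga_\nu-\ga$ ultimately lie in $H$ and are cofinal in $H$. Also $H\ne0$, because $S$ has no maximum. Let $\bar g$ be the residual system at $B(z,\ga)$ with respect to $w'$. It is defined over $k=Kw'$, which carries a valuation $\bar w$ with values in $H$.

For large $\nu$, we may replace the irrelevant coordinates of $c_\nu$ with those of $z$, without changing $B_\nu$. The relevant coordinates determine a point $\bar y_\nu$ over $k$. These points form a Cauchy net. Let $\xi$ be its limit over the completion of $k$.

Since $B_\nu$ is singular, the $I$-th Taylor coefficients of $\bar g$ at $\bar y_\nu$ have $\bar w$-value at least
\[
(n-|I|)(\ga_\nu-\ga)+h,
\]
with $h\in H$ independent of $\nu$. Hence $\bar g(Y)=\bar g\tp(Y-\xi)$. By (S) and Lemma \ref{rational}, the coordinates of $\xi$ lie in $k$. A lift of $\xi$ then gives a point of $K^r$ lying in all $B_\nu$. This contradiction proves the Claim.\e

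By the Claim, each $B_\nu$ contains a later $w'$-ball. Thus, the $w'$-balls form a defect nest.

Let $\ga_\infty$ be the supremum of their radii in $\La/H$, if it exists. Otherwise, adjoin to $\La/H$ an element $\ga_\infty$ realizing the cut, as in \cite[Section 2.3]{NN}, and take the divisible hull. In the latter case, the lower set of the cut has no maximum and the upper set has no minimum. Hence, every positive element of the new group exceeds a positive element of $\La/H$.

By the definition of $H$, the radii converge to $\ga_\infty$. We obtain a narrow nest by replacing $\al$ with $\al-\ga_\infty$ and $\be$ with $\be-n\ga_\infty$.
\end{proof}

\subsection{Additive equations of a narrow nest}\label{subsecAddEq}
Fix a narrow defect nest over $(K,w)$. Let $M$ be a maximal immediate extension of $(K,w)$, and take $\xi\in M^r$ lying in all the balls. Then,
\[
\ga(z)=\al(z-\xi)<0\quad\mbox{ for all }z\in K^r.
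\]
Let $\mu$ be the monomial valuation on $M[X]$ attached to $B(\xi,0)$. Its graded algebra is $\G_K[u]$, where $u_i=\inn_\mu(X_i-\xi_i)$. The initial forms of the elements of $K[X]$ span a graded subalgebra $\bb$, which is stable under all $\partial^J$.

Let $\bar A=(\bar A_j)$ be the tuple of $p$-polynomials of degree $q$ given by Lemma \ref{ridge}, and let $\bar\Phi$ be the tuple of their leading forms. They keep this shape if we pass to another orthogonal basis of $K^r$.

If $p>1$, we move the origin to a center $c_\nu$ with $q\ga_\nu+w(p)>0$. Here $w(p)=\infty$ if $K$ has characteristic $p$.

\begin{proposition}\label{additive}
Let $A$ be any tuple of $p$-polynomials over $K$ obtained by lifting the nonzero coefficients of $\bar A$. Define $\be$ by letting $\sg_j$ be the grade of $\bar A_j$. Then there is a vector $b$ over $K$ such that the system $A-b$, of degree $q$, is anisotropic over $M$ and has $B(\xi,0)$ as a singular ball.
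\end{proposition}

\begin{proof}
Let $g$ be the original system, with weights $\sg'_j$. For all $\nu$ we have
\[
\mu(g_j)\ge\om_{B_\nu}(g_j)\ge\sg'_j+n\ga_\nu.
\]
Hence $\mu(g_j)\ge\sg'_j$. Let $\bar g_j\in\bb$ be the class of $g_j$ in grade $\sg'_j$.

Take $0\ne y\in K^r$. Since $g$ is anisotropic, the part of degree $n$ of some $\bar g_j$ does not vanish at $\inn(y)$. By Lemma \ref{ridge}, $\bar\Phi(\inn(y))\ne0$. As $M/K$ is immediate, $A$ is anisotropic over $M$.

Now, take $h\in K[X]$ with $\inn_\mu h=\bar A_j$, so that $\mu(h-A_j(X-\xi))>\sg_j$. The polynomial
\[
A_j(X-\xi)-A_j(X)+A_j(\xi)
\]
vanishes in equal characteristic. In mixed characteristic, the binomial formula shows that its $\mu$-value is at least $w(p)+\sg_j+q\ga_\nu>\sg_j$, by our choice of the origin. Hence, $R=h-A_j(X)+A_j(\xi)$ satisfies $\mu(R)>\sg_j$.

Since the nest is narrow, $\om_{B_\nu}(R)>\sg_j$ for large $\nu$. Evaluating $R$ at such a $c_\nu$, we see that $b_j=A_j(c_\nu)-h(c_\nu)\in K$ satisfies $w(A_j(\xi)-b_j)>\sg_j$. Therefore $\mu(A_j-b_j)=\sg_j$.
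\end{proof}\e

Recall that a {\bf tame} field is a henselian defectless field with perfect residue field and $p$-divisible value group. This includes algebraically closed fields and henselian fields of residue characteristic zero.

\begin{proposition}\label{tame}
Tame fields are strongly defectless.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{dictionary} and Proposition \ref{narrow}, some coarsening $w$ has a narrow defect nest. Let $A-b$ be as in Proposition \ref{additive}.

The field $Kw$ is tame, hence perfect. Thus $\G_K=\G_K^q$, and the matrix of coefficients of $\bar\Phi$ has rank $r$. Keep $r$ equations whose determinant is nonzero. The resulting system is anisotropic over every valued extension of $K$. By B\'ezout's theorem, it has a zero $z\in E^r$ for some finite extension $E/K$.

By (\ref{dominate}), applied over a valued field containing $E$ and $M$, we have $\al(z-\xi)\ge0$. Hence $\al(z-c_\nu)\ge\ga_\nu$ for all $\nu$. Write $z$ in an orthogonal $K$-basis of $E$ containing $1$. The coefficient of $1$ is a point of $K^r$ lying in all $B_\nu$, a contradiction.
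\end{proof}

\section{The stability theorem}\label{secMain}

\subsection{Monomial valuations on $K(x)$}\label{subsecMonomial}

\begin{proposition}\label{gauss}
Let $K$ be strongly defectless, and equip $F=K(x)$ with a monomial valuation: $v(\sum a_ix^i)=\min\{v(a_i)+iv(x)\}$. Then no coarsening $w$ of this valuation has a narrow defect nest over $F$.
\end{proposition}

\begin{proof}
Suppose that there is one, and take $\xi$, $\bar A$, $\bar\Phi$ as in Section \ref{subsecAddEq}. We shall confine the centers of the nest to a finite-dimensional $K$-subspace of $F^r$.

The valuation $w$ is monomial too. Thus, $\G_F$ is the graded field of fractions of the polynomial ring $\G_K[\bar x]$, where $\bar x=\inn(x)$. In this proof, $\deg$ denotes the degree in $x$ or $\bar x$. The degree of a vector is the maximal degree of its coordinates.

Let $s$ be the number of components of $\bar\Phi$. The image of $\bar\Phi$ is a graded $\G_F^q$-vector space of dimension $r$, spanned by vectors of $\G_K[\bar x]^s$. Choose successively homogeneous vectors $e_1,\dots,e_r\in\G_K[\bar x]^s$ in this image, each of minimal degree among those independent of the previous ones. Let $d_1\le\dots\le d_r$ be their degrees.\e

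\noindent{\bf Claim. }Let $e=\sum y_i^qe_i$, where the $y_i\in\G_F$ are homogeneous and all nonzero summands have the same grade. Then $\deg e=\max\{q\deg y_i+d_i\}$. If $e\in\G_K[\bar x]^s$, then all $y_i$ lie in $\G_K[\bar x]$.\e

Let $J$ be the set of indices attaining the maximum, let $k=\max J$, and let $a_i\in\G_K$ be the leading coefficient of $y_i$. If $\deg e$ were smaller than the maximum, then
\[
\sum\nolimits_{i\in J}\left(a_i\,\bar x^{(d_k-d_i)/q}\right)^qe_i
\]
would be a homogeneous polynomial vector of degree less than $d_k$, independent of $e_1,\dots,e_{k-1}$. This contradicts the choice of $e_k$.

For the second statement, we may subtract polynomial parts and assume that $\deg y_i<0$ for all $i$. If $k$ is the largest index with $y_k\ne0$, then $\deg e<d_k$, and we reach the same contradiction. This proves the Claim.\e

Write $e_i=\bar\Phi(\bar f_i)$. The $\bar f_i$ form a homogeneous basis of $\gr F^r$, which lifts to an orthogonal basis of $F^r$. In the new coordinates, $\bar\Phi=\sum u_i^qe_i$. Lift each $e_i$ to a vector in $K[x]^s$ of degree $d_i$, and lift the other coefficients of $\bar A$ arbitrarily. Let $g=A-b$ be given by Proposition \ref{additive}.

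For $0\ne d\in K[x]$, we may replace $g(X)$ with $d^qg(X/d)$, rescaling $\xi$ and the weights accordingly. This does not change $g\tp$, and multiplies the other coefficients by positive powers of $d$. Thus, we may assume that all coefficients of $g$ lie in $K[x]$.

Consider the finite-dimensional $K$-vector space
\[
W=\{y\in K[x]^r\mid q\deg y_i+d_i\le N\mbox{ for all }i\}.
\]
The norm $\al$ is split on $W$, with a basis of monomial vectors. For $y\in W$, we have $\deg g\tp(y)\le N$. The other non-constant terms of $g$, which occur only if $p>1$, have degree at most $N/p$ plus a constant. Hence, if $N$ is large, $\deg g(y)\le N$ for all $y\in W$.

By (\ref{dominate}), we have $\bar\Phi(\inn(y-\xi))=\inn(g(y))$, and this is a polynomial vector of degree at most $N$. By the Claim, $\inn(y-\xi)=\inn(y')$ for some $y'\in W$. Then $\ga(y-y')>\ga(y)$. Thus, $\ga$ has no maximum on $W$, and the balls $B(y,\ga(y))$ of the space $W$ form a nest with empty intersection.

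Let $g_{jk}(y)$ be the coefficient of $x^k$ in $g_j(y)$, and give it the weight $\sg_j-kw(x)$. The $g_{jk}$ form a system of degree $q$ on $W$, defined over $K$. Since the powers of $x$ are orthogonal, this system is anisotropic and the above balls are singular for it. We have found a defect nest over $(K,w)$, in contradiction with Lemma \ref{dictionary}.
\end{proof}

\subsection{Descent of nests from $F^h$ to $F$}\label{subsecDescent}
In higher rank, $F$ need not be dense in $F^h$. We descend in two steps.

\begin{proposition}\label{descent}
Let $(F,v)$ be a defectless valued field. If $F^h$ is not strongly defectless, then some coarsening of $v$ has a narrow defect nest over $F$.
\end{proposition}

\begin{proof}
Let $L=F^h$, and take a defect nest over $(L,w)$, with system $g$. By the local structure of \'etale algebras, the coefficients of $g$ lie in a finite subextension $E=F(\eta)$ whose valuation ring is a localization of $\oo_F[\eta]$. The same then holds for every coarsening. We have $wL=wE=wF$, and $Lw/Ew$ is separable because $Lw$ is a henselization of $Ew$.

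Take $z\in E^r$. The residual system $\bar g$ at $B(z,\ga(z))$ can be formed over $Ew$. A center $c_\nu$ with $\ga_\nu>\ga(z)$ determines a point $\zeta$ over $Lw$, and $\bar g(Y)=\bar g\tp(Y-\zeta)$ because $B_\nu$ is singular. By Lemma \ref{rational}, $\zeta$ is defined over $Ew$. A lift of $\zeta$ gives $z'\in E^r$ with $\ga(z')>\ga(z)$.

Therefore, the balls $B(z,\ga(z))$ with $z\in E^r$ form a defect nest over $E$. Since $E$ is defectless, Proposition \ref{narrow} applies. After changing $w$ and the notation, we have a narrow defect nest $(B_\nu)$ over $(E,w)$.

Let $Q\in\oo_{F,w}[Y]$ be a monic lift of the minimal polynomial of $\eta w$ over $Fw$. Put $\ell=\deg Q$ and $\dta=w(Q(\eta))>0$. The elements $1,\eta,\dots,\eta^{\ell-1}$ are an orthogonal basis of an $F$-subspace $E_0\subseteq E$. The ring $\oo_{F,w}[Y]/(Q)$ is local, so that it maps onto $\oo_{E,w}/(Q(\eta))$. Hence, for every $b\in E$ there is $b'\in E_0$ with
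\begin{equation}\label{approx}
w(b-b')\ge w(b)+\dta.
\end{equation}

Choose a ball of the nest whose radius $\ga_0$ satisfies $n\ga_0+\dta>0$. Move the origin to its center, and discard the previous balls. By (\ref{approx}), all the remaining balls have centers in $E_0^r$. Their traces on $E_0^r\simeq F^{r\ell}$ form a nest with empty intersection.

Substitute $X_i=\sum_kT_{ik}\eta^k$ in $g_j$, and replace each coefficient $b$ with $b'$. On $B(0,\ga_0)$, the change has monomial value at least $\sg_j+n\ga_0+\dta>\sg_j$. Hence, all the balls remain singular. The change in $g\tp(u)$ has norm at least $n\al(u)+\dta$, so that the system remains anisotropic. By taking coordinates of the equations in the basis $(\eta^k)$, we obtain a narrow defect nest over $(F,w)$.
\end{proof}\e

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $K$ be strongly defectless, and let $F/K$ be a finitely generated extension of valued fields without transcendence defect. Then $F^h$ is strongly defectless.
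\end{theorem}

\begin{proof}
The field $F$ is finite over some $K(x_1,\dots,x_d)$, where the valuation is monomial in each $x_i$ over $K(x_1,\dots,x_{i-1})$. By Lemma \ref{finite} and induction on $d$, we may assume that $F=K(x)$ with a monomial valuation. By \cite{Stab}, $F$ is defectless. The result follows from Propositions \ref{gauss} and \ref{descent}.
\end{proof}

\section{A cohomological criterion}\label{secKato}

In this section, all fields have characteristic $p>0$ and finite degree of imperfection.

\subsection{Cartier modules}\label{subsecCartier}
Let $a=(a_1,\dots,a_m)$ be a $p$-basis of a field $F$. Every $b\in F$ has a unique expression $b=\sum\la_I(b)^pa^I$, where $I$ runs over $\{0,\dots,p-1\}^m$. Consider the $p$-polynomial
\[
P(X)=\sum\nolimits_Ia^IX_I^p-X_0,
\]
and denote by $P(F)$ its set of values. We have $P(\la(b))=b-\la_0(b)$, so that $P(F)=(1-\la_0)F$.

If we identify $b$ with $b\,\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_m}{a_m}$, then $\la_0$ is the Cartier operator on $\Omega^m_F$. Thus, Kato's group \cite{Kato} is
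\[
H_p^{m+1}(F)\simeq F/P(F).
\]

A {\bf Cartier module} is a finite-dimensional $F$-vector space $V$ with an additive endomorphism $C$ such that $C(t^px)=tC(x)$ for all $t\in F$, $x\in V$.

\begin{lemma}\label{cartier}
Suppose that the absolute Galois group of $F$ is a pro-$p$ group and $H_p^{m+1}(F)=0$. Then, the following holds:
\begin{enumerate}
\item[(a)] The mapping $1-C$ is onto for every Cartier module.
\item[(b)] Let $A\colon F^R\to F^s$ be given by $p$-polynomials of degree at most $q$. If its part $\Phi$ of degree $q$ is bijective, then $A$ is onto.
\end{enumerate}
\end{lemma}

\noindent{\bf Remark. }Polynomials with bijective principal part define the permawound groups of Rosengarten \cite{Ros}. The d\'evissage below is parallel to his structure theory over separably closed fields.\e

\begin{proof}
(a) We argue by induction on $\dim V$. For each $\ell\in V^*$, there is a unique $\varphi(\ell)\in V^*$ with $\ell\circ C=\la_0\circ\varphi(\ell)$. The mapping $\varphi$ is additive, and $\varphi(t\ell)=t^p\varphi(\ell)$.

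If $\varphi(V^*)$ does not span $V^*$, then $C$ vanishes on a line. On this line $1-C$ is bijective, and the induction hypothesis applies to the quotient.

Otherwise, by Lang's theorem, the fixed vectors of $\varphi$ over the separable closure of $F$ form an $\F_p$-space of dimension $\dim V$ \cite[Section 1]{Katz}. The pro-$p$ Galois group fixes a nonzero vector $\ell$ in this space. Then $\ell\colon(V,C)\to(F,\la_0)$ is a surjective morphism of Cartier modules. Now, $1-\la_0$ is onto, and the induction hypothesis applies to the kernel.

(b) We may assume that $q=p^n$ with $n\ge1$. On $U=F^R$ we have
\[
\Phi^{-1}\circ A=1-C_1-\dots-C_n,
\]
where $C_e$ is additive and $C_e(t^{p^e}x)=tC_e(x)$. Let $U_i$ be the group $U$, with $t\in F$ acting as $t^{p^i}$. The space $U_0\oplus\dots\oplus U_{n-1}$ is a Cartier module for
\[
C(x_0,\dots,x_{n-1})=\left(C_1x_0+\dots+C_nx_{n-1},\ x_0,\dots,x_{n-2}\right).
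\]
By (a), the equation $(1-C)x=(y,0,\dots,0)$ has a solution. All $x_i$ must be equal, and $A(x_0)=\Phi(y)$.
\end{proof}

\subsection{The criterion}\label{subsecCriterion}
Let $K$ be henselian with $[K:K^p]=p^m$. It is inseparably defectless if and only if
\[
(vK:p\,vK)\,[Kv:(Kv)^p]=p^m.
\]
In this case, we choose $a$ by lifting a basis of $vK/p\,vK$ and a $p$-basis of $Kv$. For every tame extension $E/K$ and every power $q$ of $p$, the monomials $a^J$ with $0\le J_i<q$ form an orthogonal basis of $E$ over $E^q$.

Recall that the absolute Galois group of the maximal tame extension $K^t$ is a pro-$p$ group.

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $K$ is strongly defectless.
\item[(b)] $K$ is inseparably defectless, and $E=\oo_E+P(E)$ for every finite tame extension $E/K$.
\item[(c)] $K$ is inseparably defectless, and $H_p^{m+1}(K^t)=0$.
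\end{enumerate}
\end{theorem}

\begin{proof}
Let us show that (a)$\Rightarrow$(b). We know that $K$ is defectless. Suppose that $b\in E$ does not lie in $\oo_E+P(E)$. The system $g=P-b$ is anisotropic for the weights $\rho_I=v(a^I)/p$ and $\sg=0$. For every point $c$ over $E$, the value $\ga(c):=v(g(c))/p$ is negative, and the ball $B(c,\ga(c))$ is singular.

These balls form a nest, because $v(P(u))=p\al(u)$ whenever $\al(u)<0$. Moreover,
\begin{equation}\label{nomax}
v\big(g(c-\la(g(c)))\big)=v\big(\la_0(g(c))\big)\ge v(g(c))/p>v(g(c)).
\end{equation}
Thus $\ga$ has no maximum, and we have a defect nest over $E$. This contradicts Lemmas \ref{dictionary} and \ref{finite}.

The implication (b)$\Rightarrow$(c) holds because $X^p-X-b$ has a root in $K^t$ for all $b\in\oo_E$.

Finally, suppose that (c) holds and (a) fails. By Proposition \ref{narrow}, some coarsening $w$ has a narrow defect nest. Let $A-b$ be as in Proposition \ref{additive}, with $s$ components, and write $A\tp=\sum_{i\le r}X_i^qe_i$.

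The norm $\be$ on $K^s$ is split over $K^q$. Since $A$ is anisotropic, $e_1,\dots,e_r$ are orthogonal over $K^q$. Extend them to an orthogonal $K^q$-basis $e_1,\dots,e_R$, and consider
\[
\hat A=A+\sum\nolimits_{r<i\le R}X_i^qe_i,\qquad \rho_i=\be(e_i)/q\ \mbox{ for }i>r.
\]
The orthogonal basis of $K^s$ given by the monomials $a^J$ remains an orthogonal basis over $K^t$. Hence, so does $(e_i)$. Therefore, over $K^t$, the mapping $\hat A\tp$ is bijective and
\begin{equation}\label{hat}
\al(y)<0\ \Longrightarrow\ \be(\hat A(y))=q\al(y).
\end{equation}

By Lemma \ref{cartier}, we have $b=\hat A(z,z')$ for some $z\in E^r$ and $z'\in E^{R-r}$, where $E/K$ is a finite tame Galois extension. The vector
\[
\hat A(c_\nu-z,-z')=A(c_\nu)-b
\]
has norm at least $q\ga_\nu$. By (\ref{hat}), $\al(c_\nu-z)\ge\ga_\nu$ for all $\nu$.

Since $E/K$ is tame, there is $t\in\oo_E$ with $\tr_{E/K}(t)=1$. Then $\tr_{E/K}(tz)\in K^r$ lies in all $B_\nu$, a contradiction.
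\end{proof}\e

In this setting, the two kinds of nodes in the tree of \cite{NN} behave in opposite ways.

\begin{corollary}\label{tree}
Let $K$ satisfy the conditions of Theorem \ref{criterion}, and let $\mu$ be an extension of $v$ to $F=K(x)$. The henselization of $(F,\mu)$ is strongly defectless if and only if $\mu$ is valuation-transcendental.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{main}. If $\mu$ is valuation-algebraic, then $\mu F/vK$ is a torsion group and $F\mu/Kv$ is algebraic. Hence,
\[
(\mu F:p\,\mu F)\,[F\mu:(F\mu)^p]\le p^m<[F:F^p],
\]
and $F$ is not defectless.
\end{proof}

\section{Division algebras}\label{secDiv}

\subsection{Stability for division algebras}\label{subsecStabDiv}
In this subsection, the characteristic is arbitrary.

\begin{theorem}\label{mainD}
Let $K$ be a maximal field, a tame field, or any strongly defectless field. Let $F/K$ be finitely generated without transcendence defect, and put $L=F^h$. Then, the following holds:
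\begin{enumerate}
\item[(a)] Every finite-dimensional division $L$-algebra $D$ satisfies
\[
[D:L]=(vD:vL)\,[Dv:Lv].
\]
\item[(b)] Over every immediate extension of $L$, central division $L$-algebras remain division algebras, and anisotropic quadratic forms over $L$ remain anisotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{finite}, Proposition \ref{tame} and Theorem \ref{main}, both $L$ and the center of $D$ are strongly defectless. Hence, (a) follows from examples (a) and (b) of Section \ref{subsecPoly}.

Let $f$ be a reduced norm or a quadratic form as in (b). The associated norm has an orthogonal basis. By (P2), $f$ induces a form over $\G_L$ on the associated graded space. By (P1), this form has no nonzero homogeneous zero. An immediate extension has the same graded field, so that $f$ has no nontrivial zero over it.
\end{proof}

\subsection{Degree of imperfection one}\label{subsecOne}
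If $[F:F^p]=p$, then $H_p^2(F)\simeq\br(F)[p]$. The class of $b$ corresponds to the cyclic algebra $[b,a)$, generated by $i,j$ with
\[
i^p-i=b,\qquad j^p=a,\qquad ji=(i+1)j;
\]
see \cite[Section 9.2]{GS}. The Brauer group was used by Dittmann \cite{Dit} to recognize fields resembling $\F_q((t))$, and the next result is close in spirit to that work.

\begin{theorem}\label{one}
Let $K$ be a henselian field of characteristic $p$ with $[K:K^p]=p$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $K$ is strongly defectless.
\item[(b)] All finite-dimensional division $K$-algebras are defectless.
\item[(c)] $K$ is inseparably defectless and $\br(K^t)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\br(K^t)$ is $p$-primary. Hence, (a) and (c) are equivalent by Theorem \ref{criterion}. Theorem \ref{mainD} shows that (a)$\Rightarrow$(b).

Suppose that (b) holds and (a) fails. By Theorem \ref{criterion}, there is a finite tame extension $E/K$ and an element $b\in E$ outside $\oo_E+P(E)$. Then $D=[b,a)$ is a division algebra of degree $p$ over $E$.

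For $c=\sum c_kj^k\in E(j)$, Jacobson's formula gives $(i-c)^p=i^p-c^p-(c-c_0)$. Hence,
\[
(i-c)^p-(i-c)=b-P(c_0,\dots,c_{p-1}).
\]
The right-hand side has negative value, so that this value equals $p\,v(i-c)$. By (\ref{nomax}), the set $v(i-E(j))$ has no maximum. Thus, the valuation of $D$ is not split over $E$, and $D$ is not defectless.
\end{proof}\e

In \cite{Elem}, Kuhlmann constructs a henselian defectless extension $L$ of $\F_p((t))$, with $p$-basis $t$ and $v(t)$ minimal positive, such that $L\ne\oo_L+P(L)$. He uses it to show that the naive axiom system for $\F_p((t))$ is incomplete. The proof of Theorem \ref{one}, with $E=L$, gives the following consequence.

\begin{corollary}
For every prime $p$, there is a henselian defectless field of characteristic $p$ carrying a central division algebra of degree $p$ which is not defectless.
\end{corollary}

For degree of imperfection at least two, we do not know whether condition (b) of Theorem \ref{one} implies that $K$ is strongly defectless.

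\end{document}
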